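\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\mw}{\operatorname{MW}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On Cox rings of elliptic varieties of any Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

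\begin{abstract}
Let $\pi\colon X\to\pp^{n-1}$ be a genus one fibration with
$-K_X\sim\pi^*\Osh(n-1)$. We show that the Cox ring of $X$ is generated
in fiber degree at most five, and that this bound is sharp. When $\pi$
comes from the projection of a smooth cubic hypersurface of dimension
$n\geq3$ from a line, we give explicit generators and relations in all
the cases where the ring is not finitely generated. For a jacobian
rational elliptic surface with irreducible fibers we show that the Cox
ring is defined by three-term relations, quadratic in the sections.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety of dimension $n\geq2$ with
$\qq$-factorial terminal singularities, let $\pi\colon X\to\pp^{n-1}$ be
a surjective morphism with connected fibers and let $F=\pi^*\Osh(1)$. We
call $X$ an \emph{elliptic variety of index $n-1$} if $-K_X\sim(n-1)F$.
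The generic fiber $X_\eta$ then has genus one. We put
$\mw(\pi)=\Pic^0(X_\eta)$, which is the usual Mordell--Weil group if
$\pi$ has a rational section. The \emph{fiber degree} of a divisor class
is its degree on $X_\eta$.

Hausen, Laface, Tironi and Ugaglia~\cite{HLTU} studied the examples
given by projecting a smooth cubic of dimension $n\geq3$ from a line.
They showed that the Cox ring $\R(X)$ is finitely generated exactly when
$\mw(\pi)$ is finite. This happens for four of their seven types, and
for these four they computed the ring. The equivalence was extended to
del Pezzo manifolds of degree at most four in~\cite{LTU}; for surfaces
see~\cite{To,AL,AP}. The cones of divisors are now understood in every
rank: after the work of Coskun and Prendergast-Smith~\cite{CP},
Xu~\cite{Xu} proved the cone conjecture for all klt Calabi--Yau pairs
with $\kappa(-K_X)\geq n-2$. Our subject is the ring itself, with no
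assumption on the Mordell--Weil group.

\begin{introthm}\label{A}
The Cox ring of an elliptic variety $X$ of index $n-1$ is generated by
elements of fiber degree at most five, and this bound is sharp for every
$n\geq3$. Moreover $\R(X)$ is finitely generated if and only if
$\mw(\pi)$ is finite.
\end{introthm}

This covers del Pezzo varieties of every degree, fibrations without
sections and, after a crepant modification, cubics with canonical
singularities away from the line. The last assertion can also be derived
from~\cite{Xu}; the new point is the bound. Next we compute the ring for
the three types left open in~\cite{HLTU}, so that it is now known for
every smooth cubic of dimension at least three and every line not
contained in it.

\begin{introthm}\label{B}
Let $X$ resolve the projection of a smooth cubic $Y\subset\pp^{n+1}$,
$n\geq3$, from a line $L\not\subset Y$, and let $\mw(\pi)$ be infinite.
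Then $\R(X)$ is generated by the equations of the rational sections of
$\pi$, of finitely many vertical divisors and, if $L$ is tangent to $Y$,
of one $\mw(\pi)$-orbit of bisections. The ideal of relations is
generated by the explicit equations of Theorems~\ref{rank2}
and~\ref{rank1}, which have fiber degree at most four.
\end{introthm}

For a cubic surface and a general line the Mordell--Weil lattice is
$E_8$. Here we obtain a nine-point analogue of the conjecture of Batyrev
and Popov~\cite{BP} on del Pezzo surfaces, whose last case was proved
in~\cite{TVV}.

\begin{introthm}\label{C}
Let $X$ be a jacobian rational elliptic surface with irreducible fibers.
Then $\R(X)$ is generated over $\cc[t_1,t_2]$, where $t_1,t_2$ is a
basis of $H^0(X,F)$, by the equations $e_P$ of the sections. The ideal
of relations is generated by three-term relations
\[
 e_Pe_{P'}=a\,e_Qe_{Q'}+b\,e_Te_{T'},\qquad
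 P+P'=Q+Q'=T+T',\quad a,b\in\cc[t_1,t_2].
\]
\end{introthm}

We do not determine the relations for the other varieties of
Theorem~\ref{A}. The closest result that we know on presentations of
infinitely generated Cox rings is that of Oda, Y\'a\~nez and
Z\'u\~niga~\cite{OYZ} for Wehler type hypersurfaces. Our coefficients
come from the elliptic divisibility sequences of Ward~\cite{Wa} and the
elliptic nets of Stange~\cite{St}, and we borrow their use of the sigma
function. Three-term relations on the lattice $E_8$ are familiar from
the elliptic Painlev\'e equation~\cite{KMNOY}; what we prove is that
they generate the ideal. Koszul complexes and restriction to exceptional
divisors are standard tools for Cox rings, see~\cite{BP,TVV,AP}.

Section~1 contains the proof of Theorem~\ref{A}. In Section~2 we
describe the cubic elliptic varieties of positive rank and give a
criterion for a set of relations to be complete. We apply it in
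Section~3 to prove Theorem~\ref{B}. Section~4 deals with surfaces.

\section{Elliptic fibrations of index $n-1$}

Let $X$ be an elliptic variety of index $n-1$, let $S$ be the preimage
of a general line and let $C\subset S$ be a general fiber. The surface
$S$ is smooth and $K_S\sim-C$, so it is rational by the canonical bundle
formula. Hence $X$ is rationally connected and $\Cl(X)$ is finitely
generated. It is also free: a torsion class defines an irreducible
cyclic cover of $X$ whose restriction to $S$ is \'etale and, by
Bertini's theorem, connected.

\subsection{Contractions}
We need a class of varieties which is stable under contractions. The
name is borrowed from Fujita~\cite{Fu}.

\begin{definition}
A \emph{ladder} is a rationally connected $\qq$-factorial terminal
projective variety $W$ of dimension $n\geq2$, with $\Cl(W)$ free,
together with a nef Cartier class $H$ such that $-K_W=(n-1)H$ and
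sections $s_1,\dots,s_{n-1}$ of $H$. We require the scheme
$S=V(s_1,\dots,s_{n-2})$ to be a smooth rational surface and
$C=V(s_1,\dots,s_{n-1})$ to be a smooth curve of genus one. Put
$\deg D=D\cdot C$ and $k=\deg H$. If $k=0$ we require $W$ to be an
elliptic variety with $H=F$.

A class $D\in\Cl(W)$ is \emph{full} if $H^0(W,D)\to H^0(C,D|_C)$ is
surjective. A \emph{pencil class} is a class of degree two which is the
fiber class of a morphism $W\to\pp^1$ with connected fibers.
\end{definition}

Numerical and linear equivalence agree on a ladder. We call $W$
\emph{basic} if $n=2$ and $\rho(W)\leq2$, or if $n\geq3$ and
$\rho(W)=1$. The basic surfaces are $\pp^2,\ff_0,\ff_1,\ff_2$. By the
classification of terminal del Pezzo varieties \cite[Theorem~1.2 and the
paragraph after it]{KP}, a basic ladder with $n\geq3$ and $k\geq6$ is
$(\pp^3,\Osh(2))$ or an iterated cone over it. In that case
\begin{equation}\label{veronese}
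 k=8\quad\text{and $H$ is divisible by two in }\Cl(W).
\end{equation}
The next lemma is a variant of results in~\cite[\S2]{KP}.

\begin{lemma}\label{rays}
Let $W$ be a ladder which is not basic. The contraction
$\varphi\colon W\to Z$ of a $K_W$-negative extremal ray is of one of the
following types.
\begin{enumerate}
\item[(a)] The blowing-up of a smooth point of a ladder $(Z,H_Z)$, with
$\varphi^*H_Z=H+E$ and exceptional divisor $E$ of degree one.
\item[(b)] The morphism to $\pp^1$ given by a pencil class.
\item[(c)] A morphism to a two-dimensional ladder $Z$, with $n\geq3$.
\end{enumerate}
In cases {\rm(a)} and {\rm(c)} the curve $C$ maps isomorphically onto
the curve of $Z$. If $D$ is nef and $D-H$ is not, then $D$ is the
pull-back of a nef class by one of these contractions.
\end{lemma}

\begin{proof}
Let $\varphi$ be birational. By~\cite[Theorem~1.1]{AT}, applied to the
sum of $H$ and the pull-back of a sufficiently ample class, $\varphi$ is
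a weighted blowing-up of a smooth point with weights $(1,1,b,\dots,b)$.
Write $H=\varphi^*H_Z-jE$. Then $(n-1)j=1+(n-2)b$, and $b$ divides $j$
because $jE$ is Cartier. So $\varphi$ is an ordinary blowing-up and
$j=1$. The $s_i|_E$ are linear forms. They cut out a nonempty linear
space contained in $C$, hence a point. Thus they are independent, and
the $s_i$ make $Z$ a ladder.

Otherwise $n\geq3$, and a general fiber $G$ is terminal with
$-K_G=(n-1)H|_G$ ample. By the Kobayashi--Ochiai theorem~\cite{Fu},
either $G$ is a quadric and we are in case (b), or
$(G,H)=(\pp^{n-2},\Osh(1))$. In the latter case $S\cdot G=1$, so
$S\to Z$ is birational. It contracts only $K_S$-negative curves, hence
disjoint $(-1)$-curves, and we are in case (c).

If $D$ is nef and $D-H$ is not, the cone theorem gives a $K_W$-negative
extremal ray on which $D-H$ is negative. In each case the ray contains a
line $\Gamma$, with $H\cdot\Gamma=1$, in the smooth locus of $W$. So
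$D\cdot\Gamma=0$. In case (a) we get $D=\varphi^*\varphi_*D$. In case
(b) the class $D$ is a rational multiple of the pencil class, whose
restriction to $S$ is primitive by adjunction, so the multiple is
integral. In case (c) we have $D|_S=\varphi^*D_Z|_S$ for some $D_Z$.
Then $D-\varphi^*D_Z$ is numerically a pull-back and is trivial on $S$,
so it vanishes.
\end{proof}

Pull-back by a contraction of type (a) or (c) preserves degrees, full
classes and pencil classes.

\subsection{Nef classes}
The Koszul complex of the $s_i$, twisted by a Weil divisor $D$, resolves
$\Osh_C(D)$, because $W$ is smooth along $C$. Hence
\begin{equation}\label{koszul}
 H^i(W,D-iH)=0\ \text{ for }1\leq i\leq n-1
 \quad\Longrightarrow\quad D\text{ is full}.
\end{equation}
Similarly, if $H^i(W,D-(i+1)H)=0$ for $1\leq i\leq n-2$, then the
sections of $D$ vanishing on $C$ form the space $\sum s_iH^0(W,D-H)$. We
use Kawamata--Viehweg vanishing and Serre duality for $\qq$-Cartier Weil
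divisors~\cite{KM}.

\begin{lemma}\label{full}
Let $D$ be a nef class of positive degree on a ladder.
\begin{enumerate}
\item If $D$ is big, then it is full and the kernel of the restriction
to $C$ is $\sum s_iH^0(W,D-H)$.
\item If $D$ is not big, then it is a multiple of a pencil class, or the
pull-back of a nef and big class on a two-dimensional ladder by
contractions of types {\rm(a)} and {\rm(c)}.
\end{enumerate}
Thus $D$ is full unless $D=mc$ with $c$ a pencil class and $m\geq2$.
\end{lemma}

\begin{proof}
For (1), note that $D-jH-K_W$ is nef and big when $j\leq n-1$. Statement
(2) is clear if $W$ is basic. Otherwise $D-H$ is not nef, or we would
have $D^n\geq D\cdot H^{n-1}>0$, and we apply Lemma~\ref{rays} and
induction. A pencil class is full because $C$ dominates $\pp^1$.
\end{proof}

\begin{proposition}\label{split}
Let $D$ be a nef class on a ladder, not a multiple of a pencil class.
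Assume $\deg D\geq5$ if $n=2$ and $\deg D\geq6$ if $n\geq3$. Then $D$ is
the sum of two full classes of degree at least two.
\end{proposition}

\begin{proof}
We use induction on $n$, on $\rho(W)$ and on the degree of $D$ with
respect to an ample class. If $D-c$ is nef and big for a pencil class
$c$, then $D=c+(D-c)$ is a decomposition as required. On a basic surface
the only other possibility is $D=mM$ with $m\geq2$ and $M$ nef and big
of degree $3$ or $4$, which is also settled. So assume that $W$ is not a
basic surface.

Suppose that $N=D-H$ is not nef. If $W$ were basic,
then~\eqref{veronese} would give $\deg D\in\{6,7\}$, and
$(D|_S)^2=(\deg D)^2/8$ would not be an integer. So $D$ is a pull-back
by Lemma~\ref{rays}, and we use induction. From now on $N$ is nef. If
$N$ is a positive multiple of a pencil class $c$, then $D-c$ is nef and
big. So we can assume that $N$ is full of positive degree, or that
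$\deg N=0$.

\emph{Case 1: $\deg N>0$ and $k\neq1$.} If $k=0$, decompose $N$ by
induction and add $H$ to one summand. That summand stays full, as $H$
has a section with no zero on $C$. If $k\geq2$, then $\deg N\geq2$, for
otherwise $(N|_S)^2$ would be odd and positive, against the Hodge index
theorem. So we take $D=H+N$.

\emph{Case 2: $\deg N>0$ and $k=1$.} If $N-H$ is nef, then either it is
full and we take $D=2H+(N-H)$, or it is a multiple of a pencil class $c$
and $D-c$ is nef and big. Otherwise $N=\varphi^*N_Z$ with $\varphi$ of
type (a) or (c).

In type (a) the sections of $N-E$ are the sections of $N_Z$ vanishing at
a point of $C$. So $N-E$ is full and we take $D=(H+E)+(N-E)$. In type
(c) we have $\deg N_Z\geq5$, so $N_Z=M_1+M_2$ by induction. The system
$|M_2|$ has no base point on $C$. Moving its fixed part to $M_1$ we can
assume that $M_2$ is nef, and we take
$D=\varphi^*M_1+(H+\varphi^*M_2)$.

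\emph{Case 3: $\deg N=0$.} Now $H$ is big, so $N$ is semiample by the
base point free theorem, and $N\cdot H^{n-1}=0$ forces $N=0$. Thus
$D=H$. Apply Lemma~\ref{rays} repeatedly, until we reach $\pp^1$ or a
basic ladder. Let $M$ be the pull-back to $W$ of a point of $\pp^1$, of
a ruling of $\ff_e$, of a line of $\pp^2$, or of the half polarization
in~\eqref{veronese}. Then $M$ is nef and full, and both $M$ and $H-M$
have degree at least two.

The groups $H^i(W,-M-(i-1)H)$ vanish for $2\leq i\leq n-1$ by
Kawamata--Viehweg. Also $H^1(W,-M)=0$, since $M$ is big or is the class
of a prime divisor, and $H^1(W,\Osh_W)=0$. So $H-M$ is full
by~\eqref{koszul}.
\end{proof}

\subsection{Finitely generated Cox rings}
Write $\R=\R(X)$. For $\delta\in\Pic(X_\eta)$ let $\R_\delta$ be the sum
of the spaces $\R_D=H^0(X,D)$ over the classes $D$ which restrict to
$\delta$. For $\delta=0$ we get the subring $A$ generated by the
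vertical divisors. It is finitely generated, because all but finitely
many vertical prime divisors are pull-backs.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $D$ be a prime divisor of fiber degree at least six. For the bound
it is enough to show that $\R_D$ is spanned by products of elements of
nonzero classes.

Run a $(K_X+\varepsilon D)$-minimal model program over
$\pp^{n-1}$~\cite{BCHM}. It contracts no divisor, since $D$ is prime and
generically finite over the base. So it consists of flops, and we can
assume that $D$ is $\pi$-nef. Then $D$ is nef. Otherwise apply the cone
theorem to a klt pair $(X,\Delta+\varepsilon D)$ with
$\Delta\sim_\qq-K_X$. It gives a $D$-negative extremal ray spanned by a
curve. This curve is not contracted by $\pi$, so the ray is
$K_X$-negative. By Lemma~\ref{rays} we get $D=E$, which has degree one.

Being prime, $D$ is not a multiple of a pencil class. By
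Lemma~\ref{full} we have $\R_D=H^0(W,D')$ with $D'$ nef and big, where
$W$ is $X$ or a two-dimensional ladder. Write $D'=M_1+M_2$ as in
Proposition~\ref{split}. On an elliptic curve the multiplication map of
two line bundles of degrees $\geq2$ and $\geq3$ is
surjective~\cite[Theorem~6]{Mu}. Hence
\[
 H^0(W,D')=H^0(W,M_1)\,H^0(W,M_2)+\textstyle\sum s_iH^0(W,D'-H).
\]
We are done unless $D'=H$, in which case $W$ is a weak del Pezzo surface
of degree at least six. The toric cases $\ff_0$ and $\ff_2$ are clear.
In the others $H^0(W,H)$ is the space of plane cubics through a
curvilinear scheme of length at most three. The ideal of this scheme is
generated in degree at most two, or by a linear form and a product of
three linear forms. So the space is spanned by reducible cubics, and the
bound is proved.

For sharpness, let $Y\subset\pp^{n+3}$ be a smooth linear section of
$\operatorname{Gr}(2,5)$ or, if $n>6$, a cone over
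$\operatorname{Gr}(2,5)$. It is terminal and its class group is
generated by the hyperplane class. Take a smooth curve section $C$ and a
hyperplane which cuts $5p$ on $C$. This hyperplane and those containing
$C$ span a linear system with base scheme $5p\subset C$. Five
blowing-ups at points of $C$ resolve it and give an elliptic variety of
index $n-1$. The pull-back of the hyperplane class has fiber degree
five, and its members which are not prime come from hyperplanes through
$p$. So a generator is needed in this class.

If $\R$ is finitely generated, the effective classes span a closed cone
in $\Pic(X_\eta)\otimes\mathbb R$. This cone is $\{\deg>0\}\cup\{0\}$,
so $\mw(\pi)$ is finite. Conversely, if $\mw(\pi)$ is finite, only
finitely many $\delta$ have degree between $1$ and $5$. It remains to
see that each $\R_\delta$ is a finite $A$-module.

Let $D_0$ represent $\delta$, let $g_1,\dots,g_d\in\cc(X)$ be a basis of
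$H^0(X_\eta,D_0)$ and let $\partial\neq0$ be a derivation of $\cc(X)$
over $\cc(\pp^{n-1})$. Along a vertical prime divisor, $\partial$ lowers
orders by a bounded amount, and along almost all of them it does not
lower orders. If $g=\sum a_ig_i$ with $a_i\in\cc(\pp^{n-1})$, inverting
the Wronskian matrix gives $a_i=\sum_{j<d}h_{ij}\partial^jg$ with fixed
$h_{ij}$. So there is a vertical divisor $V'$ such that
$g\in H^0(X,D_0+V)$ implies $a_i\in H^0(X,V'+V)$, for every vertical
$V$. This embeds $\R_\delta$ in $A^d$.
\end{proof}

\section{Cubic elliptic varieties of positive rank}

Let $X$, $Y$ and $L$ be as in Theorem~\ref{B}. Recall that $p\in Y$ is a
star point if the tangent hyperplane section has multiplicity three at
$p$. By~\cite[Section~2]{HLTU} there are three types. For $X_{111}$ and
$X_{S11}$ the line meets $Y$ in distinct points $p_1,p_2,p_3$, of which
none, respectively only $p_3$, is a star point. For $X_{12}$ it meets
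$Y$ in two points, neither of which is a star point.

\subsection{Equations}
Let $L=V(T_1,\dots,T_n)$. On $X$ we have $T_i=st_i$, where $s$ is
supported on the exceptional locus and the $t_i$ are a basis of $\R_F$.
Put $B=\cc[t_1,\dots,t_n]$ and let $\kk$ be its fraction field. Dividing
the equation of $Y$ by $s^3$ gives an affine equation of the plane cubic
$\E=X_\eta\otimes\kk$. An element of $\kk(\E)$ which is homogeneous of
degree $j$ is a rational section of $jF$, so it has a divisor on $X$.

\begin{table}[ht]
\small
\begin{tabular}{lllc}
\toprule
Type & Equation & Degrees in $B$ & $\mw(\pi)$\\
\midrule
$X_{111}$ & $\ell_1\ell_2\ell_3+q_1\ell_1+q_2\ell_2+c=0$
 & $q_i:2,\ c:3$ & $\zz^2$\\
$X_{S11}$ & $\ell_3(\ell_1\ell_2+q)=f$ & $q:2,\ f:3$ & $\zz$\\
$X_{12}$ & $x^2y+fy^2+qx+ry+c=0$ & $f:1,\ q,r:2,\ c:3$ & $\zz$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The three types. Here $\ell_1+\ell_2+\ell_3=\lambda$ is a
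linear form in $B$, possibly zero.}\label{types}
\end{table}

The equations of Table~\ref{types} are obtained as follows. In the first
two types let $s\ell_i$ define the tangent hyperplane at $p_i$. Scale
these forms so that their sum vanishes on $L$, and scale the cubic so
that it agrees on $L$ with their product. The difference of the two
cubics is singular at the three $p_i$, so it has no term linear in $T$.
This gives the first equation. The point $p_3$ is a star point exactly
when $q_1=q_2$, which gives the second. In type $X_{12}$ the cubic
restricts to $x^2y$ on $L$, and we remove the terms in $x^2$ and $xy$ by
translating $y$ and $x$.

\subsection{Sections and vertical divisors}
For a rational point $P$ of $X_\eta$ let $E_P\subset X$ be its closure.
We say that a divisor, or its equation, \emph{avoids} $E_P$ if the two
are disjoint over a general line of $\pp^{n-1}$. Since $K_X$ is
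$\pi$-trivial, translations by $\mw(\pi)$ are isomorphisms in
codimension one~\cite[Theorem~3.52]{KM}. They induce automorphisms of
$S$, so they preserve this relation.

As $\Pic(X)$ has rank four, the vertical classes have rank
$3-\operatorname{rk}\mw(\pi)$. In type $X_{111}$ all vertical divisors
are therefore pull-backs, and $A=B$. In the other two types we number
some sections $E_m=E_{P_m}$, with equations $e_m$, and find vertical
prime divisors $V_0,V_1$, with equations $v_0,v_1$. We use that all
hyperplane sections of $Y$ are prime, by the Lefschetz theorem.

In type $X_{S11}$ let $E_{-1},E_1,E_0$ lie over $p_1,p_2,p_3$. Over the
irreducible hypersurface $V(f)$ the fiber splits into the line
$\ell_3=0$ and a conic, which sweep out $V_0$ and $V_1$. We have
\begin{equation}\label{divS}
 s=e_{-1}e_0e_1,\qquad s\ell_3=v_0e_0^3,\qquad f=v_0v_1.
\end{equation}

In type $X_{12}$ let $E_0$ lie over the transversal point, and let $V_1$
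and $E_1$ be the first and the second exceptional divisor over the point
of tangency. The tangent hyperplanes at these two points are $sy$ and
$sf$, and both sections have multiplicity two there. Their strict
transforms are a section $E_2$ and a vertical divisor $V_0$. So
\begin{equation}\label{divT}
 s=v_1e_0e_1^2,\qquad sy=e_0^2e_2,\qquad sx=u_0v_1e_1,\qquad f=v_0v_1.
\end{equation}
Here $u_0$ avoids $E_0$ and $E_1$, because the hyperplane $sx$ is
transversal to $L$.

In both types $F,V_0,E_0,E_1$ generate $\Pic(X)$, so the rational points
are the $P_m\sim mP_1-(m-1)P_0$ with $m\in\zz$. By the rank count all
other vertical prime divisors are pull-backs, and
\[
 A=B[v_0,v_1]/(v_0v_1-f).
\]
We read the indices of $v$ and $V$ modulo two. For $m=0,1$ the section
$E_m$ meets $V_m$ and avoids $V_{m+1}$. Hence the translation
$P_m\mapsto P_{m+1}$ exchanges $V_0$ and $V_1$.

\subsection{A criterion}
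Let $\mm$ be the ideal of $A$ generated by the $t_i$ and the $v_j$. In
this subsection $v$ ranges over $v_0,v_1$ in rank one, and $v=1$ if
$A=B$. In both cases $A=\bigcap_vA[1/v]$.

\begin{lemma}\label{restrict}
Suppose that $v$ and a homogeneous element $\mu\in\R_\delta$ both avoid
a section $E_O$, with equation $e_O$. Then
\[
 \R_\delta[1/v]=A[1/v]\,\mu+e_O\,\R_{\delta-O}[1/v].
\]
\end{lemma}

\begin{proof}
Let $g\in\R_\delta$ be homogeneous. For some $j\in\zz$ the class of
$g/(\mu v^j)$ is a multiple of $F$. Its restriction to $E_O$ is regular
over the complement of a subset of codimension two in $\pp^{n-1}$, so it
is a polynomial $b\in B$. Then $g-b\mu v^j$ vanishes on $E_O$.
\end{proof}

If $\delta=P$ has degree one, then $\R_\delta=Ae_P$. In general
$\R_\delta$ is torsion-free of rank $d=\deg\delta>0$. So $d$ elements
which generate it after inverting each $v$ are linearly independent, and
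they form a basis because $A=\bigcap_vA[1/v]$.

\begin{proposition}\label{criterion}
Let $\R'\to\R$ be a homomorphism of $\Pic(X)$-graded $A$-algebras.
Suppose that $\R'$ is generated by homogeneous elements of positive
fiber degree, whose images are nonzero and include an equation of every
$E_P$. Assume that for every $\delta$ of degree $d\geq2$:
\begin{enumerate}
\item for each $v$, there is a section avoided by $v$ and by some
monomial of $\R'_\delta$;
\item $\dim_\cc(\R'/\mm\R')_\delta\leq d$, and that this also holds for
$d=1$.
\end{enumerate}
Then $\R'\to\R$ is an isomorphism.
\end{proposition}

\begin{proof}
By (1), Lemma~\ref{restrict} and induction on $d$, the map
$\R'_\delta[1/v]\to\R_\delta[1/v]$ is surjective. By (2) and the graded
Nakayama lemma, $\R'_\delta$ has $d$ generators. Their images are a
basis of $\R_\delta$ by the preceding remark.
\end{proof}

Note that (1) alone implies that the dimension in (2) is at least $d$.

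\section{Cox rings}

We first state the presentations, which together give Theorem~\ref{B}.

In type $X_{111}$ the rational points are the classes $\sum P_ip_i$ with
$P\in\zz^3$ and $\sum P_i=1$. They form a coset of the lattice
$\Lambda=\{u\in\zz^3:\sum u_i=0\}$, whose roots are
$\pm\alpha,\pm\beta,\pm\gamma$, with
\[
 \alpha=(1,-1,0),\qquad\beta=(0,1,-1),\qquad\gamma=(-1,0,1).
\]
Two points are \emph{adjacent} if they differ by a root. Let
$\Psi\colon\Lambda\to B$ be the elliptic net defined in~\eqref{theta}
below. It can be computed by the net recurrence~\cite{St} from the
values
\begin{equation}\label{initial}
\begin{gathered}
 \Psi(\alpha)=\Psi(\beta)=\Psi(\gamma)=1,\qquad
 \Psi(\alpha-\beta)=q_1,\qquad\Psi(\alpha-\gamma)=q_2,\\
 \Psi(\beta-\gamma)=q_2-q_1,\qquad
 \Psi(2\alpha)=c,\qquad\Psi(2\beta)=c+\lambda q_1.
\end{gathered}
\end{equation}

\begin{theorem}\label{rank2}
In type $X_{111}$ the Cox ring is the quotient of $B[e_P]$ by the
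following relations. For $P+P'=Q+Q'=T+T'$:
\begin{multline}\label{three}
 \Psi(Q-T)\Psi(Q-T')\,e_Pe_{P'}+\Psi(T-P)\Psi(T-P')\,e_Qe_{Q'}\\
 +\Psi(P-Q)\Psi(P-Q')\,e_Te_{T'}=0.
\end{multline}
For $P,Q,T$ pairwise adjacent:
\begin{equation}\label{triangle}
 e_P^2e_{Q+T-P}+e_Q^2e_{T+P-Q}+e_T^2e_{P+Q-T}=\lambda\,e_Pe_Qe_T.
\end{equation}
For every $P$:
\begin{equation}\label{star}
 e_{P+\alpha}e_{P+\beta}e_{P+\gamma}+e_{P-\alpha}e_{P-\beta}e_{P-\gamma}
 =\lambda\,e_Pe_{P+\alpha}e_{P-\alpha}+c\,e_P^3.
\end{equation}
\end{theorem}

In rank one let $\psi_k=f^{\lfloor k^2/4\rfloor}w_k$ be the elliptic
divisibility sequence~\cite{Wa} with $w_0=0$, $w_1=1$ and
\begin{equation}\label{w}
 (w_2,w_3,w_4)=
 \begin{cases}
 (1,\ q,\ \lambda q-f)&\text{in type }X_{S11},\\
 (q,\ -rq^2-c^2,\ q(2cw_3-fq^4))&\text{in type }X_{12}.
 \end{cases}
\end{equation}
For $k\geq2$ and $m\in\zz$ consider the equations
\begin{align}
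 e_{m-k}e_{m+k}&=
 \begin{cases}
 v_{m+1}w_k^2\,e_{m-1}e_{m+1}-w_{k-1}w_{k+1}\,e_m^2,&k\text{ even},\\
 w_k^2\,e_{m-1}e_{m+1}-v_mw_{k-1}w_{k+1}\,e_m^2,&k\text{ odd},
 \end{cases}\label{even}\\
 w_2\,e_{m-k}e_{m+k+1}&=
 w_kw_{k+1}\,e_{m-1}e_{m+2}-w_{k-1}w_{k+2}\,e_me_{m+1}.\label{odd}
\end{align}
In type $X_{12}$ there are further variables $u_m$. Define
$\eta_k\in\kk$ by
\begin{equation}\label{eta}
 \eta_1=0,\qquad
 q(\eta_{k+1}-\eta_k)=\frac{w_{k-1}w_{k+2}}{w_kw_{k+1}}-c,
\end{equation}
and consider for $k\geq1$ the equations
\begin{equation}\label{oddu}
 e_{m-k}e_{m+k+1}=w_kw_{k+1}\bigl(u_m-(\eta_{k+1}-\eta_k)e_me_{m+1}\bigr).
\end{equation}
Put $[i,i+1]=u_i$. For $j-i=a+b$ with $1\leq a\leq b\leq a+1$ put
\begin{equation}\label{bracket}
 [i,j]=(\eta_a+\eta_b)\,\overline{e_ie_j}
 -\frac{w_{a+b}}{w_aw_b}\,\nu\,e_{i+a}e_{i+b}.
\end{equation}
Here $\nu=v_{i+a}$ if $a=b$ is odd and $\nu=1$ otherwise, and the bar
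means that for $j-i\geq3$ the product is replaced by the right hand side
of~\eqref{even} or~\eqref{oddu}.

\begin{theorem}\label{rank1}
The expressions \eqref{even}, \eqref{odd}, \eqref{oddu} and
\eqref{bracket} have coefficients in $A$, and the Cox ring is as
follows.
\begin{enumerate}
\item Type $X_{S11}$: the quotient of $A[e_m:m\in\zz]$ by \eqref{even},
\eqref{odd} and
\begin{equation}\label{cubicS}
 e_{m-1}^2e_{m+2}+e_{m+1}^2e_{m-2}+v_me_m^3=\lambda\,e_{m-1}e_me_{m+1}.
\end{equation}
\item Type $X_{12}$: the quotient of $A[e_m,u_m:m\in\zz]$ by
\eqref{even}, \eqref{oddu} and
\begin{gather}
 u_m^2+v_{m+1}e_{m-1}e_{m+1}^3+v_me_m^3e_{m+2}+r\,e_m^2e_{m+1}^2=0,
 \label{uu1}\\
 u_{m-1}u_m=v_{m+1}e_{m-1}^2e_{m+1}^2+r\,e_{m-1}e_m^2e_{m+1}+c\,v_me_m^4,
 \label{uu2}\\
 [i,j]\,e_k-[i,k]\,e_j+[j,k]\,e_i=0\qquad(i<j<k),\label{pl1}\\
 [i,j][k,l]-[i,k][j,l]+[i,l][j,k]=0\qquad(i<j<k<l).\label{pl2}
\end{gather}
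\end{enumerate}
\end{theorem}

\subsection{Analytic preliminaries}
To check identities in $\kk(\E)$ we embed $\kk$ in $\cc$ as an abstract
field, and uniformize $\E$ by a parameter $\omega$. Let
$\sigma,\zeta,\wp$ be the Weierstrass functions. We use the classical
formula
\begin{equation}\label{sigma}
 \frac{\sigma(a+b)\sigma(a-b)}{\sigma(a)^2\sigma(b)^2}=\wp(b)-\wp(a).
\end{equation}
It implies the three-term identity: the sum of
$\sigma(\omega+a)\sigma(\omega-a)\sigma(b+b')\sigma(b-b')$ over the
cyclic permutations of $a,b,b'$ is zero.

\subsection{Proof of Theorem~\ref{rank2}}
Let $\varepsilon_i$ be the standard basis of $\zz^3$, and let
$s=e_1e_2e_3$ with $e_i$ an equation of $E_{\varepsilon_i}$. The
function $\ell_1$ vanishes at $p_1$ and has simple poles at $p_2,p_3$.
Scale $\omega$ so that its residue at $p_2$ is $1$. Since $\sum\ell_i$
is constant, $\ell_i$ has residue $1$ at $p_{i+1}$ for all $i$ modulo
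three. Let $z_i$ represent $p_i$, and for $P\in\zz^3$ put
$z_P=\sum P_iz_i$ and
$\tau(P)=\sigma(z_\alpha)^{P_1P_2}\sigma(z_\beta)^{P_2P_3}
\sigma(z_\gamma)^{P_3P_1}$. Define
\begin{equation}\label{theta}
 \Psi(u)=\sigma(z_u)\tau(u),\qquad
 \theta_P=\sigma(\omega-z_P)\tau(P),\qquad
 e_P=\theta_P\prod_i(e_i/\theta_{\varepsilon_i})^{P_i}.
\end{equation}

\begin{lemma}
Each $e_P$ lies in $\R$ and is an equation of $E_P$. The net $\Psi$
takes values in $B$, and \eqref{initial}--\eqref{star} hold.
\end{lemma}

\begin{proof}
Consider a relation whose monomials all have the same sum of indices in
$\zz^3$. It holds for the $e_P$ if and only if it holds for the
$\theta_P$. It is preserved by the translations and the point
reflections of the index set, and by the substitution
$e_{O+u}\mapsto\Psi(u)$. Indeed $\tau$ is quadratic, so up to a constant
times a character these operations are the substitutions
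$\omega\mapsto\pm\omega+\mathrm{const}$ and $\omega=z_O$.

The function
$\theta_{\varepsilon_1}\theta_{(-1,1,1)}/
(\theta_{\varepsilon_2}\theta_{\varepsilon_3})$ has the same divisor as
$\ell_1$ and has residue $1$ at $p_2$, so it equals $\ell_1$. The same
holds for $\ell_2$ and $\ell_3$. Thus $\sum\ell_i=\lambda$
gives~\eqref{triangle}.

As $p_1$ is not a star point, the divisor of $\ell_1$ on $X$ is
$E_{\varepsilon_1}+E_{(-1,1,1)}-E_{\varepsilon_2}-E_{\varepsilon_3}$,
and similarly for $\ell_2,\ell_3$. Let $Q,T$ be adjacent, with common
neighbours $P,P'$. Then $e_Pe_{P'}/(e_Qe_T)$ is a translate of some
$\ell_i$, so it is a rational section of $F$ with divisor
$E_P+E_{P'}-E_Q-E_T$. Moving from triangle to triangle we find that
$e_P$ is an equation of $E_P$, and that
\begin{equation}\label{class}
 E_P\sim\textstyle\sum P_iE_{\varepsilon_i}+\frac12(|P|^2-1)F.
\end{equation}

Equation~\eqref{three} is the three-term identity. Let $O=\varepsilon_3$
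and for a root $u$ put
$x_u=e_{O+u}e_{O-u}/e_O^2=\wp(z_u)-\wp(\omega-z_3)$. Then
$x_\alpha=\ell_1\ell_2$. By the equation of $Y$ this function takes the
values $q_1$ at $p_2$ and $q_2$ at $p_1$, where $x_\beta$ and $x_\gamma$
respectively vanish. So $x_\beta=x_\alpha-q_1$ and
$x_\gamma=x_\alpha-q_2$. The left hand side of~\eqref{star} for $P=O$,
divided by $e_O^3$, is
\[
 \ell_2x_\gamma+\ell_1x_\beta
 =\ell_1\ell_2(\lambda-\ell_3)-q_1\ell_1-q_2\ell_2=\lambda x_\alpha+c.
\]
This proves~\eqref{star}. The values of $\Psi$ at the differences
in~\eqref{initial} follow from~\eqref{sigma} and the differences of the
$x_u$. The last two values follow by substituting $\Psi$
in~\eqref{star} for $P=O+\alpha$ and $P=O+\beta$.

Every class of degree two on $X_\eta$ is $2O$, or $Q+T$ with $Q,T$
adjacent. By Lemma~\ref{restrict} the corresponding $B$-modules have
bases
\begin{equation}\label{bases}
 \{e_O^2,\ e_{O+u}e_{O-u}\}\qquad\text{and}\qquad\{e_Qe_T,\ e_Pe_{P'}\},
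\end{equation}
where $u$ is any root and $P,P'$ are the common neighbours of $Q,T$. If
two of the three products in~\eqref{three} form such a basis, the
coefficient of the third is $\pm1$. So $\Psi(u)^2$ and $\Psi(u)\Psi(u')$
lie in $B$ for all $u,u'\in\Lambda$ differing by a root. Since
$\Psi(u)\neq0$ for $u\neq0$, we get inductively $\Psi(u)\in\kk$, and
then $\Psi(u)\in B$.
\end{proof}

Let $\R'$ be the algebra presented in the theorem. We verify the
conditions of Proposition~\ref{criterion}. View a class $\delta$ of
degree $d\geq2$ as a vector of $\zz^3$, and let $O$ be a rational point
nearest to $\delta/d$. Let $\alpha_0,\dots,\alpha_5$ be the roots in
cyclic order. Then $\delta-dO=a\alpha_i+b\alpha_{i+1}$ with $a,b\geq0$
and $a+b\leq d$. Zero and every root are sums of two roots, so this
vector is a sum of exactly $d$ roots. Adjacent sections avoid each
other, and (1) follows.

For (2) it is enough, by induction on $d$, to show that the part of
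degree $\delta$ of $\R'/(\mm,e_O)$ has dimension at most one. By
\eqref{three} and~\eqref{class}, modulo $\mm$ we have $e_Pe_{P'}=0$ if
$|P-P'|^2>8$, and $e_{Q+u}e_{Q-u}$ does not depend on the root $u$.

We claim that the indices of a nonzero monomial lie in a
\emph{hexagon}, that is, a point together with its six neighbours. If
two of them are $Q\pm u$, then every other index is within squared
distance $8$ of all the neighbours of $Q$, so it lies in the hexagon of
$Q$. Suppose that the largest squared distance is $|P-P'|^2=6$, and let
$Q,T$ be the common neighbours of $P,P'$. The indices are then among
$P,P',Q,T,2Q-T,2T-Q$, and $2Q-T$ excludes $T$ and $2T-Q$. So they lie in
the hexagon of $Q$ or of $T$. The remaining case is clear.

Take a nonzero monomial of degree $\delta$ without the factor $e_O$,
supported in the hexagon of $Q$. The affine function
$P\mapsto|P-O|^2-|P-Q|^2$ is nonnegative on its indices and nonpositive
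at their mean $\delta/d$. Hence it vanishes on them, and they are all
adjacent to $O$. So we only need to compare monomials in the
$y_i=e_{O+\alpha_i}$. In $\R'/(\mm,e_O)$ they satisfy
\[
 y_0y_3=y_1y_4=y_2y_5=:h,\qquad
 y_i^2y_{i+2}=-y_{i+1}^2y_{i-1},\qquad
 y_0y_2y_4=-y_1y_3y_5.
\]
In particular $y_i^2y_{i+2}^2$ and $y_i^2y_{i+2}y_{i+4}$ are, up to
sign, monomial multiples of $h$. A monomial with no factor $y_iy_{i+3}$
involves only three consecutive or three alternate variables. Using also
$y_iy_{i+2}^2=-y_{i+1}^2y_{i+3}$, we see that every monomial is, up to
sign, a power of $h$ times one of
\[
 1,\qquad y_0y_2y_4,\qquad y_i^ay_{i+1}^b,\qquad
 y_i^{a+1}y_{i+1}^{b-1}y_{i+2}\qquad(a\geq0,\ b\geq1).
\]
The roots in the first two sum to zero, and those in the last two to
$a\alpha_i+b\alpha_{i+1}$. Within each pair the degrees have opposite
parity. So $\delta$ determines the monomial up to sign, and (2) holds.
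\qed

\subsection{Proof of Theorem~\ref{rank1}}
In type $X_{S11}$ put $x=\ell_1$. In both types $x$ has simple poles at
$P_0$ and $P_1$. Choose $\omega$ so that $P_0=0$ and $x$ has residue $1$
there, and let $z$ represent $P_1$. Put
\[
 \psi_k=\frac{\sigma(kz)}{\sigma(z)^{k^2}},\qquad
 \theta_m=\frac{\sigma(\omega-mz)}{\sigma(z)^{m^2}},\qquad
 \xi_m=\frac{\theta_{m-1}\theta_{m+1}}{\theta_m^2}=\wp(z)-\wp(\omega-mz).
\]

\begin{lemma}\label{rel1}
The sequence $\psi_k$ has the initial values~\eqref{w}. There are
equations $e_m$ of the $E_m$, and in type $X_{12}$ translates $u_m$ of
$u_0$, which satisfy the relations of Theorem~\ref{rank1}. The
coefficients in \eqref{bracket} and on the right hand sides of
\eqref{even}, \eqref{odd} and \eqref{oddu} lie in $\mm$.
\end{lemma}

\begin{proof}
\emph{The functions $\xi_m$.} In type $X_{S11}$ the function
$f/\ell_3=\ell_1\ell_2+q$ has divisor $P_{-1}+P_1-2P_0$ and leading term
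$-\omega^{-2}$, so it is $\xi_0$.

In type $X_{12}$ the function $x^2+fy+r=-(qx+c)/y$ vanishes at $P_1$.
Comparing poles there gives first $fy=\xi_1$ and then $x=x_0$, where
\[
 x_m=\zeta(\omega-mz)-\zeta(\omega-(m+1)z)-\zeta(z).
\]
Now $x^2+fy+r+\xi_0$ has no pole and vanishes at $P_1$. Thus
\begin{equation}\label{xxi}
 x_0^2+\xi_0+\xi_1+r=0,\qquad\xi_0\xi_1=f(qx_0+c).
\end{equation}

By \eqref{divS} and~\eqref{divT}, the formula
\begin{equation}\label{xi}
 \xi_m=v_{m+1}e_{m-1}e_{m+1}/e_m^2
\end{equation}
holds for $m=0$ in type $X_{S11}$ and for $m=1$ in type $X_{12}$. By
translation it holds for all $m$ at the level of divisors, and we scale
the remaining $e_m$ so that it holds exactly. In type $X_{12}$ we put
$u_m=x_me_me_{m+1}$. By translation this lies in $\R$ and avoids $E_m$
and $E_{m+1}$.

\emph{Initial values.} The functions $\mathsf x=-\xi_0$ and
$\mathsf y=\xi_0x$ satisfy, in the two types respectively,
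\[
 \mathsf y^2+\lambda\mathsf{xy}+f\mathsf y=\mathsf x^3+q\mathsf x^2,\qquad
 \mathsf y^2+fq\,\mathsf y=\mathsf x^3-r\mathsf x^2+fc\,\mathsf x.
\]
Here $P_{-1}=(0,0)$ and, in the usual notation for Weierstrass
equations, $\wp'=2\mathsf y+a_1\mathsf x+a_3$. So $\psi_2=\wp'(-z)=a_3$,
and the standard formulas for division polynomials give $\psi_3=b_8$ and
$\psi_4=a_3(b_4b_8-b_6^2)$. This is~\eqref{w}. The polynomial $\psi_k$
is homogeneous of degree $k^2-1$.

\emph{Relations.} From~\eqref{xi} we get
\[
 \frac{\theta_{m-k}\theta_{m+k}}{\theta_m^2}
 =v_m^{\lfloor k^2/2\rfloor}v_{m+1}^{\lceil k^2/2\rceil}\,
 \frac{e_{m-k}e_{m+k}}{e_m^2},\qquad
 \frac{\theta_{m-k}\theta_{m+k+1}}{\theta_m\theta_{m+1}}
 =f^{\binom{k+1}2}\,\frac{e_{m-k}e_{m+k+1}}{e_me_{m+1}}.
\]
With these substitutions \eqref{even} and \eqref{odd} are the three-term
identities
\begin{align*}
 \theta_{m-k}\theta_{m+k}
 &=\psi_k^2\theta_{m-1}\theta_{m+1}-\psi_{k-1}\psi_{k+1}\theta_m^2,\\
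 \psi_2\theta_{m-k}\theta_{m+k+1}
 &=\psi_k\psi_{k+1}\theta_{m-1}\theta_{m+2}
 -\psi_{k-1}\psi_{k+2}\theta_m\theta_{m+1}.
\end{align*}
In type $X_{S11}$, comparing divisors and residues at $0$ gives
$\ell_1=\xi_0\xi_1/f$ and $\ell_2=\xi_0\xi_{-1}/f$. So \eqref{cubicS} is
a translate of $\sum\ell_i=\lambda$.

In type $X_{12}$ the equations~\eqref{xxi} give \eqref{uu1} and
$e_{m-1}e_{m+2}=qu_m+ce_me_{m+1}$. With~\eqref{odd} the latter
gives~\eqref{oddu}. Eliminating $\xi_1$ from~\eqref{xxi} gives a
quadratic equation for $x_0$ over $\kk(\xi_0)$, whose other root is
$x_0(-\omega)=x_{-1}$. Hence $x_{-1}x_0=\xi_0+r+fc/\xi_0$, which
is~\eqref{uu2}.

Evaluating the second equation of~\eqref{xxi} at $(k+1)z$ and comparing
with~\eqref{eta} shows that $\eta_k=\zeta(kz)-k\zeta(z)$. With $a,b$ as
in~\eqref{bracket} we then have
\[
 x_i+\dots+x_{j-1}=\eta_a+\eta_b-\frac{\psi_{a+b}}{\psi_a\psi_b}\,
 \frac{\theta_{i+a}\theta_{i+b}}{\theta_i\theta_j}.
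\]
Indeed both sides have poles only at $P_i$ and $P_j$, these are simple,
the residue at $P_i$ is $1$, and the values at $P_{i+a}$ agree. So
$[i,j]=e_ie_j(x_i+\dots+x_{j-1})$, which implies \eqref{pl1}
and~\eqref{pl2}. This expression could have poles only along the $E_m$,
and it has none there. Thus $[i,j]\in\R$, with class $F+E_i+E_j$.

\emph{Coefficients.} By Lemma~\ref{restrict}, the modules $\R_\delta$ of
degree two have bases $\{e_m^2,\,e_{m-1}e_{m+1}\}$ and
$\{e_me_{m+1},\,u_m\}$, where $u_m$ stands for $e_{m-1}e_{m+2}$ in type
$X_{S11}$. So all the coefficients lie in $A$, and $w_k\in B$. The
degree of $w_k$ is $k^2-1-\lfloor k^2/4\rfloor\deg f$. It is positive
for $k\geq3$, and in type $X_{12}$ also for $k=2$. This settles
\eqref{even}, \eqref{odd} and~\eqref{oddu}. Next,
$[m-1,m+1]=-qv_me_m^2$. For $j-i\geq3$ the class of $e_ie_j$ exceeds
those of both basis elements by effective classes, so the coefficients
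of $[i,j]$ have nonzero class.
\end{proof}

Let $\R'$ be the algebra presented in the theorem. A class $\delta$ is
given by its degree $d$ and the sum $\Sigma$ of the indices, where $u_m$
counts as $e_me_{m+1}$. Let $d\geq2$. There is an $m$ of either parity
with $|\Sigma-md|\leq d$. In type $X_{S11}$ the elements $e_{m\pm1}$ and
$e_{m\pm2}$ avoid $E_m$, and $\Sigma-md$ is a sum of $d$ terms from
$\{\pm1,\pm2\}$. In type $X_{12}$ we use $e_{m\pm1}$ and, if the parity
requires it, one factor $u_{m-1}$ or $u_m$. This proves condition (1) of
Proposition~\ref{criterion}.

Up to translation there are $d$ classes of degree $d$, and for each of
them the dimension in condition (2) is at least $d$. So it suffices to
span the part of degree $d$ of $\R'/\mm\R'$ by $d^2$ monomials and their
translates. We work modulo $\mm$, using Lemma~\ref{rel1}.

In type $X_{S11}$ we have $e_ie_j=0$ for $j-i\geq4$, and
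$e_m^2e_{m+3}=-e_{m-1}e_{m+2}^2$. Applying the last relation once if
necessary, a nonzero monomial becomes a translate of
$\pm e_0^{a_0}e_1^{a_1}e_2^{a_2}e_3^{a_3}$ with either $a_0\geq1$ and
$a_3=0$, or $a_0=1$ and $a_3\geq1$. The number of these is
$\binom{d+1}2+\binom d2=d^2$.

In type $X_{12}$ we have $e_ie_j=0$ for $j-i\geq3$. All products
$u_iu_j$ vanish by \eqref{uu1}, \eqref{uu2} and~\eqref{pl2}.
By~\eqref{pl1} we have $u_me_j=0$ unless $m-1\leq j\leq m+2$, and
$u_me_{m-1}=-u_{m-1}e_{m+1}$. So a nonzero monomial is, up to sign and
translation, $e_0$ or $u_0$ times a monomial in $e_0,e_1,e_2$. Again we
find $\binom{d+1}2+\binom d2=d^2$ monomials.
\qed

\section{Rational elliptic surfaces}

Let $X$ be as in Theorem~\ref{C}, so that $A=B=\cc[t_1,t_2]$. The
sections form a coset of the lattice $E_8$, with
$E_P\cdot E_Q=\frac12|P-Q|^2-1$, see~\cite{Sh}. They are the only
negative curves, and together with $F$ they generate the Mori cone. Each
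$\R_\delta$ is a free $B$-module, since vector bundles on $\pp^1$ split.

\subsection{Fiber degree two}
If $P+P'=Q+Q'$, then
\[
 E_P+E_{P'}-E_Q-E_{Q'}\sim\tfrac12(E_P\cdot E_{P'}-E_Q\cdot E_{Q'})F.
\]
Every class of $E_8/2E_8$ contains a vector of square $0$, $2$ or $4$.
This gives three kinds of modules $\R_\delta$ of degree two.
\begin{enumerate}
\item If $\delta=2O$, a basis is $e_O^2,\ e_{O+u}e_{O-u}$ for any root
$u$.
\item If $\delta=a+b$ with $E_a\cdot E_b=0$, a basis is
$e_ae_b,\ e_Pe_{P'}$, where $P$ is any of the $56$ points adjacent to
both $a$ and $b$, and $P'=a+b-P$. Here $E_P\cdot E_{P'}=2$. We write
$u_{ab}$ for any such product $e_Pe_{P'}$; its class is $F+E_a+E_b$.
\item If $\delta=P+P'$ with $E_P\cdot E_{P'}=1$, then $c=E_P+E_{P'}$ is
a pencil class. Any two of its eight reducible fibers give a basis.
\end{enumerate}
The first two statements follow from Lemma~\ref{restrict}. The third
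holds because $H^0(X,c)$ restricts isomorphically to every fiber of
$\pi$.

Let $\R'$ be the quotient of $B[e_P]$ by all the relations of fiber
degree two. These are generated by the three-term relations which
express each product in the above bases. Denote by a bar the reduction
modulo $(t_1,t_2)$. Since $\R$ is free over $B$, Theorem~\ref{C} follows
by Nakayama's lemma once we show that $\bar\R'_D\to\bar\R_D$ is
bijective for all $D$. Note that $e_Pe_{P'}=0$ in $\bar\R'$ when
$E_P\cdot E_{P'}\geq3$, unless $P-P'$ is twice a root.

\begin{lemma}\label{dp}
If $D\cdot E_O\leq0$ for some $O$, then $\R'_D\to\R_D$ is bijective.
\end{lemma}

\begin{proof}
If $D\cdot E_O<0$ both sides are divisible by $e_O$, so assume
$D\cdot E_O=0$. A monomial of class $D$ is a product of factors $t_ie_O$
and $e_O^me_P$ with $m=E_O\cdot E_P\geq0$. If $m\geq1$, expand $e_Oe_P$
in a basis which does not contain it. The sections which appear differ
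from $E_O$ and meet it in fewer than $m$ points. By induction $\R'_D$ is
spanned by monomials in $t_1e_O$, $t_2e_O$ and the $240$ elements
$e_{O+u}$ with $u$ a root.

Contracting $E_O$ gives a del Pezzo surface of degree one. Its Cox ring
is generated by these $242$ elements~\cite[Theorem~3.2]{BP}, and its
ideal is generated by quadrics~\cite{TVV}. The quadrics have fiber
degree two, so they vanish in $\R'$.
\end{proof}

Let $D$ be $2(F+E_O)$, $3(F+E_O)$, or $F+c+E_O$ with $c$ a pencil class
and $c\cdot E_O=0$. Then $D\cdot E_O=0$, and $\bar\R_{D-E_O}=0$ by the
description of degrees one and two. Restricting to $E_O$ we obtain:
\begin{equation}\label{line}
 \bar\R'_D\text{ is spanned by any monomial of class $D$ without the
 factor }e_O.
\end{equation}
From now on monomials are monomials in the $e_P$.

\begin{lemma}\label{genus}
A monomial whose class has arithmetic genus at least one lies in the
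ideal of $\bar\R'$ generated by the $e_Pe_{P'}$ with
$E_P\cdot E_{P'}\geq2$.
\end{lemma}

\begin{proof}
We can assume that no proper nonconstant factor has positive genus. Let
$D$ be the class, $g\geq1$ its genus and $d\geq2$ its degree. For a
component $E$ we have $p_a(D-E)=g-D\cdot E$, so $D\cdot E\geq g$. Hence
$2g-2+d=D^2\geq gd$, that is $(g-1)(d-2)\leq0$. If $d=2$, the two
components have intersection number $g+1$.

Otherwise $g=1$ and $D$ is nef and big. The class $K_X+D$ is effective
by Riemann--Roch, and it is orthogonal to $D$. By the Hodge index
theorem $D=F+E_1+\dots+E_d$ with disjoint sections $E_i$. We have
$h^0(X,D)=d+1$. Restriction to the $E_j$ shows that the elements
$t_ie_1\cdots e_d$ and $u_{1j}\prod_{i\neq1,j}e_i$, for $2\leq j\leq d$,
are a basis. We conclude by Lemma~\ref{dp}.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Lemma~\ref{dp} we can assume that $D$ has positive fiber degree and
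that $D\cdot E_P\geq1$ for all $P$. Then $N=D-F$ is nef and
$p_a(D)=1+\frac12D\cdot N\geq1$. Let $\mu$ be a monomial of class $D$
which is nonzero in $\bar\R'$.

\emph{Step 1: $\mu$ has no factor of class $2(F+E_O)$ or $3(F+E_O)$.}
Otherwise, as $D\cdot E_O\geq1$, there is a further factor $e_T$ with
$|T-O|^2\geq4$. Since $E_8$ has no minuscule weight, some root $u$
satisfies $\langle T-O,u\rangle\leq-2$. By~\eqref{line} we can replace
the given factor by one containing $e_{O+u}$, because $u$ is one of two,
or of three, roots with sum zero. Now $|T-O-u|^2\geq10$, so $\mu=0$. In
particular any two sections occurring in $\mu$ have intersection number
at most two.

\emph{Step 2: if $u_{ab}e_T$ divides $\mu$, then
$E_T\cdot(E_a+E_b)\leq1$.} Take $a$ as the origin. We can represent
$u_{ab}$ by $e_Pe_{P'}$ for any of the $56$ points $P$. So
$E_T\cdot E_P$ and $E_T\cdot E_{P'}$ are at most two, by Step~1. Their
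sum is $\Sigma=1+E_T\cdot(E_a+E_b)$ and their difference is
$\langle T,P'-P\rangle$. The vectors $P'-P$ have square $6$ and form an
orbit of the Weyl group of $b^\perp=E_7$, which acts irreducibly. Hence
\[
 \sum_P\langle T,P'-P\rangle^2=48|T|^2-24\langle T,b\rangle^2.
\]
If $\Sigma=3$, the left hand side is $56$, which is not divisible by
$24$. If $\Sigma=4$ it is zero, so $T$ is a multiple of $b$, and then
$T=2b$ or $T=-b$. In these cases $u_{ab}e_T$ has class $3(F+E_b)$ or
$3(F+E_a)$, against Step~1.

\emph{Step 3: $\bar\R'_D=0$ unless $N=mc$ with $c$ a pencil class and
$m\geq2$, and then $\dim\bar\R'_D\leq m-1$.} By Lemma~\ref{genus} and
Step~1, the space $\bar\R'_D$ is spanned by monomials $\mu\neq0$
divisible by some $u_{ab}$. The class of $u_{ab}$ is orthogonal to
$E_a$. So by Step~2 there is a further factor $e_T$ with
$E_T\cdot E_a=1$ and $E_T\cdot E_b=0$. Let $c=E_a+E_T$, and denote by a
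star the other component of a reducible fiber of $c$. Thus $T=a^*$, and
$b$ lies in another fiber.

The class of $u_{ab}e_{a^*}$ is $F+c+E_b$. By~\eqref{line} we can
replace $a$ by any of the $14$ components outside the fiber of $b$. This
class is orthogonal to $E_b$, so there is a further factor $e_Q$ with
$E_Q\cdot E_b\geq1$. By Step~2 the curve $E_Q$ has nonpositive
intersection with those $14$ components. Hence $E_Q\cdot c=0$ and
$Q=b^*$.

So $\mu$ is divisible by $\kappa=u_{ab}e_{a^*}e_{b^*}$, of class $F+2c$.
By~\eqref{line}, up to a nonzero scalar $\kappa\in\bar\R'$ does not
depend on the choice of $a$ and $b$ in distinct fibers. A remaining
factor of $\mu$ with positive intersection with $c$ would meet a
component of each fiber, against Step~2. Therefore $N\cdot c=0$ and
$N=mc$ with $m\geq2$. Then $\bar\R'_D=\kappa\,\bar\R'_{(m-2)c}$ has
dimension at most $m-1$, by Lemma~\ref{dp}.

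\emph{Step 4: comparison with $\bar\R_D$.} Let $C$ be a general fiber.
By Lemma~\ref{full}, $\bar\R_D$ is the cokernel of the restriction map
$\R_N\to H^0(C,N|_C)$. It vanishes unless $N=mc$ with $m\geq2$, and then
its dimension is $2m-(m+1)=m-1$. In that case the divisors cut on $C$ by
$|jc|$ are invariant under the involution defined by $c$. The divisor of
$\kappa$ is not, since it contains $a^*$ but not $a$. So
$\kappa\,\R_{(m-2)c}$ injects into $\bar\R_D$, and by Step~3 the map
$\bar\R'_D\to\bar\R_D$ is bijective.
\qed

\end{document}
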